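\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{ass}[lem]{Assumption}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\qs}{\sim_{\mathrm{QS}}}
\newcommand{\ard}{\dim_{\mathrm{ARC}}}
\newcommand{\cad}{\dim_{\mathrm{CA}}}
\newcommand{\cd}{\dim_{\mathrm{C}}}
\newcommand{\uds}{\overline{d_s}}
\newcommand{\lds}{\underline{d_s}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pr}{pr}

\title{The optimal inequality between conformal dimension and spectral dimension for resistance forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

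\begin{document}
\maketitle

\begin{abstract}
Sasaya bounded the Ahlfors regular conformal dimension of a resistance metric $R$ by a uniform version $\uds$ of the spectral dimension, assuming volume doubling, and showed that the usual spectral dimension $d_s$ cannot be used instead. We prove that $d_s$ does bound the conformal dimension $\cd(X,R)$ of every doubling resistance metric, with no regularity assumption on the measure. For arbitrary resistance metrics this is false, and we find the optimal bound in terms of $d_s$ and one further exponent $\tau$ of the on-diagonal heat kernel. For small $\tau$ it reads $\cd(X,R)\le d_s/(1-\tau)$. We also show that $\uds<2$ is equivalent to volume doubling, and that this condition alone makes $\uds$ an upper bound for the conformal Assouad dimension.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification 2020:} Primary 30L10; Secondary 28A78, 31E05, 35K08.\\
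\textbf{Key words and phrases:} conformal dimension, spectral dimension, resistance form, non-doubling space, Foster's theorem.

\section{Introduction and main results}

We ask how strongly the diagonal of a heat kernel restricts the quasisymmetric geometry of the underlying space. That geometry will be measured by the following exponents.

\begin{defi}[Conformal dimensions]
Metrics $\varrho$ and $\theta$ on a set $X$ are \emph{quasisymmetric}, written $\theta\qs\varrho$, if for some homeomorphism $\psi$ of $[0,\infty)$,
\[\theta(x,y)/\theta(x,z)\le\psi\bigl(\varrho(x,y)/\varrho(x,z)\bigr)\qquad(x,y,z\in X,\ x\ne z).\]
The \emph{conformal dimension} $\cd(X,\varrho)$ is the infimum of the Hausdorff dimension $\dim_H(X,\theta)$ over $\theta\qs\varrho$. Using the Assouad dimension $\dim_A$ instead gives the \emph{conformal Assouad dimension} $\cad$. Allowing only Ahlfors regular $\theta$ gives the \emph{Ahlfors regular conformal dimension} $\ard$.
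\end{defi}

One has $\cd\le\cad\le\ard$, and the last two agree for complete, uniformly perfect spaces \cite[Proposition 2.2.6]{MT}. Our metrics come from the following objects, introduced by Kigami \cite{Kig95}.

\begin{defi}[Resistance form]
Let $\F$ be a vector space of real functions on $X$ that contains the constants and separates points. Let $\E$ be a nonnegative quadratic form on $\F$ that vanishes exactly on the constants. Then $(\E,\F)$ is a \emph{resistance form} if $\F$ modulo constants is complete for $\E$, if truncation to $[0,1]$ preserves $\F$ and does not increase $\E$, and if
\[R(x,y):=\sup\{|u(x)-u(y)|^2\mid u\in\F,\ \E(u)\le1\}<\infty\qquad(x,y\in X).\]
The function $R$ is a metric, the \emph{resistance metric}. The form is \emph{local} if functions whose supports are at positive distance are $\E$-orthogonal.
\end{defi}

Until the end of Section \ref{secpf} we make the following assumption, whose only purpose is to provide a heat kernel with positive diagonal.

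\begin{ass}\label{ass}
$(\E,\F)$ is a resistance form on a set $X$ with at least two points, and $\mu$ is a Borel measure on $(X,R)$ giving every ball positive finite mass. The functions in $\D:=\F\cap L^2(\mu)$ have no common zero.
\end{ass}

The last condition is automatic if $\mu$ is finite or $R$ is doubling (Lemma \ref{cut}). The existence of $\mu$ makes $X$ separable. We do not assume completeness, local compactness or locality. Let $p(t,x,y)$ be the heat kernel of $(\E,\D)$, recalled in Section \ref{secres}, and put
\[G_x(t)=\int_0^tp(s,x,x)\,ds,\qquad \gamma_x(t)=\frac{t\,p(t,x,x)}{G_x(t)}=\frac{d\log G_x(t)}{d\log t}\in(0,1].\]

\begin{defi}[Spectral dimensions]
The \emph{spectral dimension} is
\[d_s=\lim_{t\downarrow0}\frac{2\log p(t,x,x)}{\log(1/t)},\]
provided that this limit exists and is the same for all $x$. The following two variants are always defined:
\begin{align*}
\lds&=\sup_{x\in X}\liminf_{t\downarrow0}\frac{2\log(G_x(t)/t)}{\log(1/t)},\\
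\uds&=\limsup_{t\to\infty}\sup_{x\in X,\ 0<s<\diam X}\frac{2\log\bigl(p(s/t,x,x)/p(s,x,x)\bigr)}{\log t}.
\end{align*}
\end{defi}

Integration in time shows that $\lds\le\uds\wedge2$, and that $\lds=d_s$ whenever $d_s$ exists. Kigami \cite[Theorem 4.7.9]{Kig20} compared $\ard$ with spectral dimensions defined through graph approximations. From that result Sasaya derived a bound in terms of the heat kernel.

\begin{thm}[{\cite[Theorems 1.9 and 1.11]{Sas}}]\label{old}
Suppose that $R$ is complete, $\ard(X,R)<\infty$ and $\mu$ is volume doubling. Then $\ard(X,R)\le\uds<2$. Under the same hypotheses it can happen that $d_s$ exists and $d_s<\ard(X,R)$.
\end{thm}

This leaves two questions. What does $d_s$ itself say about the quasisymmetric geometry of $R$? What survives without doubling? The answer involves one more exponent of the diagonal.

\begin{defi}[Density of weakly recurrent times]
\[\tau=\lim_{\epsilon\downarrow0}\,\sup_{x\in X}\,\limsup_{t\downarrow0}\frac1{\log(1/t)}\int_t^1\one\{\gamma_x(s)\le\epsilon\}\frac{ds}s\in[0,1].\]
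\end{defi}

For the random walk on $\Z^n$, the ratio $\gamma_x(t)$ tends to zero as $t\to\infty$ exactly when $n\ge2$. So $\tau$ may be read as the proportion of time scales at which the process looks at least two-dimensional. Volume doubling implies $\tau=0$ (Proposition \ref{vd}). For $1\le d<2$ and $\tau\ge0$ let
\[\Phi(d,\tau)=\begin{cases}
\dfrac d{1-\tau}&\text{if }\tau\le(1-d/2)\wedge(d-1),\\[8pt]
1+\dfrac{2\tau}{2-d}&\text{if }1-d/2\le\tau\le d-1,\\[8pt]
\dfrac d{2-d}&\text{if }\tau\ge d-1.
\end{cases}\]
Here is our main result.

\begin{thm}\label{main}
\begin{enumerate}
\item If $R$ is doubling, then for every $\mu$,
\[\cd(X,R)\le\frac{2\dim_H(X,R)}{1+\dim_H(X,R)}\le\lds.\]
\item For arbitrary $R$ and $\mu$, we have $\cd(X,R)=0$ if $\lds<1$, and
\[\cd(X,R)\le\Phi(\lds,\tau)\qquad\text{if }1\le\lds<2.\]
Moreover, $\tau=0$ always implies $\cd(X,R)\le\lds<2$.
\end{enumerate}
\end{thm}

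By the example in Theorem \ref{old}, $\cd$ cannot be replaced by $\cad$ or $\ard$ here. For $\cad$, the same construction removes the geometric hypotheses from the inequality in Theorem \ref{old}.

\begin{thm}\label{main2}
We have $\uds<2$ if and only if $\mu$ is volume doubling. In that case
\[\cad(X,R)\le\frac{2\dim_A(X,R)}{1+\dim_A(X,R)}\le\uds.\]
\end{thm}

The threshold is sharp. On $\Z^2$ with unit conductances and counting measure, $\uds=2$, whereas $R(x,y)\asymp\log(1+|x-y|)$ is not doubling and so $\cad=\infty$.

The function $\Phi$ is nondecreasing in $\tau$ and constant for $\tau\ge d-1$. Hence the next theorem shows that Theorem \ref{main} (2) is the best possible bound, given $d_s$ and an upper bound for $\tau$.

\begin{thm}\label{cex}
Let $1\le d<2$ and $0\le\tau_0\le d-1$. There are a local resistance form, with $(X,R)$ compact and connected, and a probability measure $\mu$ of full support, such that $d_s$ exists and
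\[d_s=d,\qquad\tau=\tau_0,\qquad\cd(X,R)=\Phi(d,\tau_0).\]
For $\tau_0=d-1$ the space is a real tree. In particular, $\cd(X,R)\le d_s$ fails in general for every value $d_s\in(1,2)$.
\end{thm}

The recent work closest to Theorem \ref{old} assumes volume doubling. Yang \cite{Yan} proves a strict monotonicity theorem for $p$-walk dimensions, Chen \cite{Chen} uses the walk dimension to decide whether a given metric attains $\ard$, and Chen and Murugan \cite{CM} bound the martingale dimension by a uniform spectral dimension. For diffusions satisfying a parabolic Harnack inequality, the metrics of Kajino and Murugan \cite{KM}, with walk dimension close to $2$, offer another route to the first inequality of Theorem \ref{main} (1). Outside the doubling setting, Croydon \cite{Cro} estimated heat kernels of resistance forms with fluctuating volume, and Miller and Tian \cite{MiT1,MiT2} computed the conformal dimensions of the Brownian sphere and tree.

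Several of our tools are borrowed. Building quasisymmetric metrics from admissible weights is due to Keith and Laakso \cite{KL} and Carrasco Piaggio \cite{Car}, and was adapted to non-doubling spaces in \cite{MiT1}. Passing from exponent $2$ to other exponents by H\"older's inequality is the idea behind \cite[Theorem 4.7.9]{Kig20}. The lower bound in Theorem \ref{cex} uses a length--volume argument of the kind introduced by Pansu \cite{Pan}. What replaces doubling in our proof is a pair of consequences of Foster's theorem, Lemma \ref{weak} and Proposition \ref{pack}, together with a choice of weights that pays only once for each scale of rapid growth.

Section \ref{secres} contains the estimates for resistance forms and heat kernels. The metrics are constructed in Section \ref{secw}. Theorems \ref{main} and \ref{main2} are proved in Section \ref{secpf}, and Theorem \ref{cex} in Section \ref{seccex}.

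\subsection{Notation}
\begin{itemize}
\item Metric notions refer to $R$ unless another metric is named. Balls $B(x,r)$ are closed, $V(x,r)=\mu(B(x,r))$, and $\|\cdot\|$ is the norm of $L^2(\mu)$.
\item We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if also $g\lesssim f$. The symbols $\vee,\wedge$ denote maximum and minimum, and $a^+=a\vee0$.
\item A set is \emph{$r$-separated} if its distinct points are at distance greater than $r$. An \emph{$r$-chain} is a finite sequence of points whose steps have length at most $r$.
\item $\dim_A$ is the infimum of those $\alpha$ for which $r$-separated sets of diameter at most $s$ have $\lesssim(s/r)^\alpha$ points, for all $r\le s$. A metric is \emph{doubling} if $\dim_A<\infty$. The measure is \emph{volume doubling} if $V(x,2r)\lesssim V(x,r)$ for all $x,r$.
\end{itemize}

\section{Resistance forms}\label{secres}

We use the following known facts. For (1) and (2) see \cite[Sections 2.1 and 2.3]{Kig01}. Part (3) is Foster's theorem \cite{Fos}, and (4) is the formula for the Green function with a one-point boundary \cite[Theorems 4.1 and 4.3]{Kig12}.

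\begin{prop}\label{known}
\begin{enumerate}
\item Every function $f$ on a nonempty finite set $Y\subset X$ has a unique extension of least energy, which depends linearly on $f$. Its energy is
\[\E_Y(f)=\sum_{\{x,y\}\subset Y}c_{xy}(f(x)-f(y))^2\]
for some conductances $c_{xy}\ge0$. The resistance metric of $\E_Y$ is $R|_{Y\times Y}$.
\item A function $u$ is in $\F$ if and only if $\sup_Y\E_Y(u|_Y)<\infty$, and then the supremum is $\E(u)$.
\item $\sum_{\{x,y\}\subset Y}c_{xy}R(x,y)=\#Y-1$.
\item The $2$-Lipschitz function $u_{z,z'}=R(z,\cdot)-R(z',\cdot)$ is in $\F$ and has energy $4R(z,z')$.
\end{enumerate}
\end{prop}

Put $\E(u)=\infty$ for $u\notin\F$. By (1) and (2), for countable families of functions,
\begin{equation}\label{contr}
\sum_j|v_j(x)-v_j(y)|^2\le\sum_i|u_i(x)-u_i(y)|^2\ \ \forall x,y\quad\Longrightarrow\quad\sum_j\E(v_j)\le\sum_i\E(u_i).
\end{equation}

The first lemma limits the number of separate places at which a function can oscillate.

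\begin{lem}\label{weak}
Let $u\in\F$ and $r,\lambda>0$. Suppose that the pairs $\{x_i,y_i\}$, $1\le i\le n$, are at distance at least $4r$ from each other, and that $R(x_i,y_i)\le r$ and $|u(x_i)-u(y_i)|\ge\lambda$. Then $n\le2r\E(u)/\lambda^2$.
\end{lem}
\begin{proof}
Let $Y$ consist of these $2n$ points. Each $x\in Y$ has a partner within distance $r$, so $\sum_{y\ne x}c_{xy}=\E_Y(\one_x)\ge1/r$. The sum of all conductances is therefore at least $n/r$. By Foster's theorem, the edges joining different pairs contribute at most $2n/(4r)$. Hence $\sum_ic_{x_iy_i}\ge n/(2r)$, and $\E(u)\ge\E_Y(u|_Y)\ge\lambda^2n/(2r)$.
\end{proof}

For complete spaces the next lemma is \cite[Lemma A.4]{Sas}.

\begin{lem}\label{cut}
If $R$ is doubling, then for all $x,r$ there is $\phi\in\F$ with $0\le\phi\le1$, $\phi=1$ on $B(x,r)$, $\phi=0$ outside $B(x,2r)$, and $\E(\phi)\lesssim1/r$.
\end{lem}
\begin{proof}
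Let $\phi_{z,z'}$ be the truncation of $\frac12-u_{z,z'}/R(z,z')$ to $[0,1]$. It equals $1$ within distance $R(z,z')/4$ of $z$, it vanishes within the same distance of $z'$, and its energy is at most $4/R(z,z')$. Let $z$ run over a maximal $r/4$-separated subset of $B(x,r)$. Let $z'$ run over maximal $2^jr/4$-separated subsets of $B(x,2^{j+2}r)\setminus B(x,2^{j+1}r)$, $j\ge0$. Each of these sets has boundedly many points, and $R(z,z')\ge2^jr$. By \eqref{contr}, $\phi=1\wedge\max_z\inf_{z'}\phi_{z,z'}$ has the required properties.
\end{proof}

We turn to the heat kernel. Averaging $u(x)^2\le2r\E(u)+2u(y)^2$ over $y\in B(x,r)$ gives
\begin{equation}\label{eval}
u(x)^2\le2r\E(u)+2\|u\|^2/V(x,r).
\end{equation}
Thus $\D$ is a Hilbert space for $\E+\|\cdot\|^2$, and evaluation at $x$ is represented by some $k_x\in\D$. By Assumption \ref{ass}, $k_x\ne0$. Let $H\ge0$ be the self-adjoint operator of $(\E,\D)$ in the $L^2$-closure of $\D$. The heat kernel is $p(t,x,\cdot)=(1+H)e^{-tH}k_x$, the element of $\D$ that represents $f\mapsto e^{-tH}f(x)$ in $L^2$.

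\begin{rem}
In \cite{Sas} the domain is the closure in $\D$ of the compactly supported functions. When $R$ is complete and doubling this is all of $\D$, so the two heat kernels agree. Indeed, balls are then compact. Every $u\in\D$ is a weak limit of its truncations, and a bounded $u\in\D$ is a weak limit of the products $\phi u$ as $r\to\infty$, with $\phi$ from Lemma \ref{cut}.
\end{rem}

\begin{lem}\label{green}
The function $p(\cdot,x,x)$ is positive, continuous and nonincreasing. Put $g_x(t)=\max\{u(x)^2\mid u\in\D,\ \E(u)+\|u\|^2/t\le1\}$. Then:
\begin{enumerate}
\item $G_x(t)/2\le g_x(t)\le G_x(t)$, and $g_x(t)\le2\bigl(r\vee(t/V(x,r))\bigr)$ for all $r>0$.
\item If $G_x(\Lambda t)\ge2G_x(t)$, then $\gamma_x(t)\ge1/\Lambda$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $m_x(d\lambda)$ be $(1+\lambda)^2$ times the spectral measure of $k_x$ for $H$. The spectral theorem gives $p(t,x,x)=\int e^{-\lambda t}dm_x$ and $g_x(t)=\int(\lambda+1/t)^{-1}dm_x$. This proves the first assertion, and also
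\[g_x(t)=\int_0^\infty e^{-s/t}p(s,x,x)\,ds=\int_0^\infty e^{-v}G_x(tv)\,dv.\]
Since $G_x$ is concave, Jensen's inequality and $G_x(tv)\ge(v\wedge1)G_x(t)$ give the comparison in (1). The remaining bound in (1) is \eqref{eval}. Part (2) follows from $G_x(\Lambda t)\le G_x(t)+\Lambda t\,p(t,x,x)$.
\end{proof}

\begin{defi}[Effective volume]
Put $W_x(r)=G_x^{-1}(r)/r$, where $G_x^{-1}(r)=\infty$ if $r\ge\sup G_x$.
\end{defi}

By concavity, $W_x$ is nondecreasing. It bounds packing numbers just as the volume of balls would.

\begin{prop}\label{pack}
Let $r\le s$, and let $Y$ be a nonempty finite $r$-separated set of diameter at most $s$. If $W_x(8s)<\infty$ for all $x\in Y$, then
\[\#Y\le32\max_{x\in Y}\frac{W_x(8s)}{W_x(r/16)}.\]
\end{prop}
\begin{proof}
Let $n=\#Y$. Choose $x\in Y$ minimizing $t=G_x^{-1}(r/16)$, and put $t'=G_x^{-1}(8s)\ge t$. By Lemma \ref{green}, $g_y(t)\le r/16$ for all $y\in Y$, and $g_x(t')\ge4s$. So some $v\in\D$ has $v(x)=1$ and $\E(v)+\|v\|^2/t'\le1/(4s)$. The definition of $R$ gives $v\ge1/2$ on $Y$. Hence $u=(2v\wedge1)^+$ satisfies
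\[u|_Y=1,\qquad\E(u)+\|u\|^2/t\le t'/(ts).\]

We split $u$ into $n$ pieces. Let $h_y$ be the least energy extension of $\one_y$ from $Y$. Then $h_y\ge0$ and $\sum_yh_y=1$, and Foster's theorem gives $\sum_y\E(h_y)\le2n/r$. The functions $v_y=u\wedge(2h_y-1)^+$ satisfy $v_y(y)=1$, and the sets $\{v_y>0\}$ are disjoint. Therefore $\sum_y\|v_y\|^2\le\|u\|^2$, and for all $z,z'\in X$,
\[\sum_y|v_y(z)-v_y(z')|^2\le2|u(z)-u(z')|^2+4\sum_y|h_y(z)-h_y(z')|^2,\]
because at most two terms on the left are nonzero. By \eqref{contr},
\[\frac{16n}r\le\sum_y\frac1{g_y(t)}\le\sum_y\Bigl(\E(v_y)+\frac{\|v_y\|^2}t\Bigr)\le\frac{2t'}{ts}+\frac{8n}r.\]
Thus $n\le t'r/(4ts)=32W_x(8s)/W_x(r/16)$.
\end{proof}

\begin{prop}\label{vd}
If $\uds<2$, then $\dim_A(X,R)\le\uds/(2-\uds)$ and $\mu$ is volume doubling. Conversely, volume doubling implies $\inf_{x,t}\gamma_x(t)>0$ and $\uds<2$.
\end{prop}
\begin{proof}
First suppose only that $R$ is doubling. Lemma \ref{green} gives $G_x(rV(x,r))\le4r$. Testing $g_x$ with the function of Lemma \ref{cut} gives $G_x(rV(x,2r))\gtrsim r$. So for some $C$,
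\begin{equation}\label{WV}
V(x,r/4)/4\le W_x(r)\le CV(x,Cr)\qquad(x\in X,\ r>0).
\end{equation}

Now let $\uds<d<2$, with no assumption on $R$. Then
\begin{equation}\label{ratio}
p(s/t,x,x)\lesssim t^{d/2}p(s,x,x)\qquad(x\in X,\ t\ge1)
\end{equation}
for $s<\diam X$. If $X$ is bounded, then $p(s,x,x)\ge1/\mu(X)$, since $H1=0$. Also $p(s,x,x)\le G_x(s)/s\lesssim1$ for $s\ge\frac12\diam X$, by Lemma \ref{green} (1) with $r=\diam X$. Hence \eqref{ratio} holds for all $s>0$ in every case. Integrating in $s$ gives $G_x(s/t)\lesssim t^{d/2-1}G_x(s)$. It follows that $G_x$ is unbounded and that
\[W_x(r')/W_x(r)\lesssim(r'/r)^{d/(2-d)}\qquad(r\le r').\]
Proposition \ref{pack} yields $\dim_A(X,R)\le d/(2-d)$. So $R$ is doubling, and \eqref{WV} transfers the doubling property from $W$ to $V$.

Conversely, if $\mu$ is volume doubling, then $R$ is doubling. By \eqref{WV} there is $\Lambda$ with $G_x(\Lambda t)\ge2G_x(t)$ for all $x,t$. Thus $\gamma_x\ge1/\Lambda$, which gives $G_x(s/t)\le t^{-1/\Lambda}G_x(s)$ for $t\ge1$. Consequently
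\[p(s/t,x,x)\le(t/s)G_x(s/t)\le\Lambda t^{1-1/\Lambda}p(s,x,x),\]
and $\uds\le2-2/\Lambda$.
\end{proof}

\section{Weights and quasisymmetric metrics}\label{secw}

We first turn weights into a metric, and then choose the weights. The first step is valid in any metric space. It is a version of the constructions in \cite{KL,Car,MiT1}, and we include a proof of the form we need.

\begin{defi}[Admissible weights]
Let $0<\delta\le1/100$, $0<\eta\le1/2$ and $r_k=\delta^k$. Functions $\rho_k:X\to[\eta,1/2]$, $k\in\Z$, are \emph{admissible} if $\sum_{i=1}^l\rho_k(y_i)\ge1$ for every $2r_{k+1}$-chain $y_0,\dots,y_l$ with $R(y_0,y_l)\ge r_k/2$. We put $\rho_k^*(x)=\sup_{B(x,7r_{k+1})}\rho_k$.
\end{defi}

\begin{prop}\label{metric}
For admissible weights there are functions $\pi_k:X\to(0,\infty)$, $k\in\Z$, and a metric $\theta\qs R$ such that
\begin{enumerate}
\item $\pi_k(y)\le\pi_k(x)/\eta$ if $R(x,y)\le4r_k$;
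\item $\eta\pi_k\le\pi_{k+1}\le\pi_k/2$;
\item $\pi_{k+n}\le\eta^{-1}\pi_k\prod_{j=k}^{k+n-1}\rho_j^*$ for $n\ge1$;
\item $\eta^2\pi_k(x)\le\theta(x,y)\le\pi_k(x)/\eta$ if $r_{k+1}<R(x,y)\le r_k$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\tilde\rho_k(x)=\sup_{B(x,2r_{k+1})}\rho_k$. Start from a positive constant function $\pi_{-N}$ and define
\[f_k=\tilde\rho_k\pi_k,\qquad\pi_{k+1}(x)=f_k(x)\vee\eta\sup_{B(x,4r_{k+1})}f_k.\]
If (1) holds at level $k$, then
\begin{equation}\label{rec}
\tilde\rho_k\pi_k\le\pi_{k+1}\le\pi_k/2,
\end{equation}
which implies (2). If moreover $R(x,y)\le4r_{k+1}$, then $f_k(y)\le\pi_{k+1}(x)/\eta$, and $\eta f_k(z)\le\pi_k(x)\le\pi_{k+1}(x)/\eta$ for $z\in B(y,4r_{k+1})$. So (1) holds at level $k+1$. Next, $\hat\pi_k(x)=\sup_{B(x,r_k)}\pi_k$ satisfies $\hat\pi_{k+1}\le\rho_k^*\hat\pi_k$ and $\pi_k\le\hat\pi_k\le\pi_k/\eta$, which gives (3).

Normalize so that $\pi_0=1$ at a fixed point. By (1) and (2), each value $\pi_k(x)$ stays in a compact subset of $(0,\infty)$ as $N\to\infty$. Pointwise limits along a free ultrafilter give functions satisfying (1)--(3) and \eqref{rec} for all $k\in\Z$.

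Give a step from $x$ to $y$ with $r_{k+1}<R(x,y)\le r_k$ the label $k$ and the weight $\pi_k(x)\vee\pi_k(y)$. Let $\theta(x,y)$ be the infimum of the total weight over finite sequences of steps from $x$ to $y$. This is a pseudometric, and (1) gives the upper bound in (4).

For the lower bound, fix $x,y,k$ as in (4), and put $\check\pi_j(z)=\inf_{B(z,2r_j)}\pi_j$. Call a sequence of labelled steps an \emph{$n$-route} if it starts at $x$, ends in $B(y,r_n)$, has all labels at most $n$, and each step of label $j$ has length at most $r_j+r_n$. A step of label $j$ ending at $z$ has \emph{cost} $\check\pi_j(z)$. Every sequence in the definition of $\theta(x,y)$ is an $n$-route for large $n$, with cost at most its weight. We claim that each $(n+1)$-route can be turned into an $n$-route of no greater cost.

Take a maximal run of steps with label $n+1$. It is a $2r_{n+1}$-chain. Cut it successively into pieces $y_0,\dots,y_l$, ending each piece as soon as $R(y_0,y_l)\ge r_n/2$. In such a piece $B(y_i,2r_{n+1})\subset B(y_l,2r_n)$, so \eqref{rec} and admissibility give
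\[\sum_{i=1}^l\check\pi_{n+1}(y_i)\ge\check\pi_n(y_l)\sum_{i=1}^l\rho_n(y_i)\ge\check\pi_n(y_l).\]
Replace the piece by one step with label $n$; its length is at most $r_n$. The run may end with an unfinished piece, whose ends are less than $r_n/2$ apart. Delete that piece. This moves either the initial point of the next step or the end of the route by less than $r_n/2$, and changes no remaining cost. As $r_{n+1}+r_n/2\le r_n$, treating all runs in this way proves the claim.

We thus reach a $(k+1)$-route. It does not end at $x$, so it has a first step, with some label $j\le k+1$ and length at most $2r_j$. By (1) and (2) this step costs at least $\eta\pi_j(x)\ge\eta^2\pi_k(x)$. This proves (4). Finally, (2) and (4) show that $R(x,y)\le tR(x,z)$ implies $\theta(x,y)\lesssim(t^c\vee t^C)\theta(x,z)$ for some $c,C>0$. Hence $\theta\qs R$.
\end{proof}

For $Y\subset X$ and integers $i\le j$, let $N_Y(i,j)$ be the least $N$ such that every subset of $Y$ of diameter at most $2^{-i}$ is a union of $N$ sets of diameter at most $2^{-j}$. Clearly
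\begin{equation}\label{sub}
N_Y(i,l)\le N_Y(i,j)N_Y(j,l)\qquad(i\le j\le l).
\end{equation}

\begin{defi}[Growth profile]
For functions $a_l:X\to[0,\infty]$, $l\in\Z$, write $a(y;I)=\sum_{l\in I\cap\Z}a_l(y)$. They form a \emph{growth profile} if, for all nonempty $Y\subset X$ and $i\le j$,
\begin{equation}\label{prof}
\log_2N_Y(i,j)\le5+\sup_{y\in Y}a\bigl(y;[i-5,j+5)\bigr).
\end{equation}
\end{defi}

If $R$ is doubling, a large constant is a growth profile. In general,
\begin{equation}\label{heatprof}
a_l(x)=\log_2\bigl(W_x(2^{-l})/W_x(2^{-l-1})\bigr)
\end{equation}
is a growth profile, where $a_l(x)=\infty$ if $W_x(2^{-l})=\infty$. To see this, apply Proposition \ref{pack} with $s=2^{-i}$ and $r=2^{-j-1}$, and cover by balls around a maximal $r$-separated set.

For $\alpha>0$ and $\kappa\ge0$ define the continuous function
\[\Psi(\alpha,\kappa)=\begin{cases}2\alpha/(1+\alpha-\kappa)&\text{if }\kappa\le1,\\1+\kappa&\text{if }\kappa\ge1.\end{cases}\]
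The next proposition is the central estimate of the paper.

\begin{prop}\label{core}
Let $(a_l)$ be a growth profile, $M\ge1$, $\alpha>0$, $\kappa\ge0$ and $q>\Psi(\alpha,\kappa)$. There are $c>0$, an integer $b$, and admissible weights with $\delta=2^{-b}$ for which the following holds. Let $k\in\Z$, $n\ge1$ and $I_{k,n}=[bk-5,b(k+n)+5)$. Let $Y$ be an $r_{k+n}$-separated set of diameter at most $r_k$, all of whose points satisfy
\begin{equation}\label{excess}
\sum_{l\in I_{k,n}}(a_l(y)-M)^+\le\kappa bn.
\end{equation}
Then, uniformly in $k$, $n$ and $Y$,
\[\sum_{y\in Y}\Bigl(\frac{\pi_{k+n}(y)}{\pi_k(y)}\Bigr)^q\lesssim\delta^{cn}\bigl(1+\delta^{\alpha n}\#Y\bigr).\]
\end{prop}
\begin{proof}
For each $\epsilon\in(0,1/2)$ we shall construct weights such that
\begin{equation}\label{two}
\frac{\pi_{k+n}}{\pi_k}\lesssim\delta^{(1-\epsilon)n},\qquad\sum_{y\in Y}\Bigl(\frac{\pi_{k+n}(y)}{\pi_k(y)}\Bigr)^2\lesssim\delta^{(1-\kappa-\epsilon)n}.
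\end{equation}
This suffices. If $q\le2$, then $\kappa<1$, and H\"older's inequality gives the result with $c=(1-\kappa-\epsilon)q/2-\alpha(1-q/2)$. If $q>2$, the two bounds give it with $c=(q-2)(1-\epsilon)+1-\kappa-\epsilon$. In both cases $c>0$ for small $\epsilon$, because $q>\Psi(\alpha,\kappa)$.

Put $A=2M+\kappa$ and $P=2AM/\epsilon$. For a large integer $m$, to be fixed at the end, let
\[b=m^2,\qquad\delta=2^{-b},\qquad\eta=\delta^{P+1},\qquad\omega=2^{20m+21}\delta.\]
We require $\omega\le\delta^{1-\epsilon}$. In particular $\omega^2\le\delta$ and $b\ge40m+42$. The constants $C_1,C_2,C_3$ below depend only on $M,\kappa,\epsilon$, and not on $m$.

\emph{Step 1: the weights.} Fix $k$. For $1\le i\le m+1$ put $j_i=bk+20i$ and $\sigma_i=2^{-j_i}$. For $1\le i\le m$ let
\[H_i=\{y\mid a(y;[j_i-9,j_i+9))\le Pm\},\]
and let $Z_i$ be a maximal $\sigma_i/16$-separated subset of $H_i$, possibly empty. By \eqref{prof} applied to $N_{H_i}(j_i-4,j_i+4)$,
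\begin{equation}\label{net}
\#\bigl(Z_i\cap B(x,8\sigma_i)\bigr)\le2^{5+Pm}\qquad(x\in X).
\end{equation}
Call $y$ \emph{$k$-regular} if $a(y;[bk,bk+b))\le Pb$. The $m$ intervals $[j_i-9,j_i+9)$ are disjoint and lie in $[bk,bk+b)$, so every $k$-regular point belongs to some $H_i$. Define
\[F=\{y\mid R(y,Z_i)>\sigma_i/8\text{ for all }1\le i\le m\}.\]
Let $f(y)$ be the supremum of $|u_{z,z'}(y)-u_{z,z'}(y')|/\sigma_i$ over
\[1\le i\le m,\qquad z,z'\in Z_i\cap B(y,5\sigma_i),\qquad y'\in B(y,2r_{k+1}),\]
with $\sup\emptyset=0$. Set $\rho_k=\omega$ on $F$ and $\rho_k=\eta\vee f$ elsewhere. Since $f\le4r_{k+1}/\sigma_m\le\omega$, we have $\eta\vee f\le\rho_k\le\omega\le1/2$ everywhere.

\emph{Step 2: admissibility.} Say that a $2r_{k+1}$-chain \emph{spans} $\sigma$ if its ends are at least $\sigma$ apart and its diameter is at most $4\sigma$. If a $2r_{k+1}$-chain has ends at least $\sigma\ge2r_{k+1}$ apart, then both an initial and a final segment of it span $\sigma$. So a chain as in the definition of admissibility contains a segment $\Gamma_1$ spanning $\sigma_1$.

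Suppose that $i\le m$ and that $\Gamma_i$ spans $\sigma_i$, with ends $x,x'$. If there are $z,z'\in Z_i$ within $\sigma_i/4$ of $x,x'$ respectively, then $u_{z,z'}(x')-u_{z,z'}(x)\ge\sigma_i$. Both $z$ and $z'$ lie within $5\sigma_i$ of every point of $\Gamma_i$. Hence the sum of $f$ over the terminal points of the steps of $\Gamma_i$ is at least $1$, and we are done. Otherwise one end has distance at least $\sigma_i/4$ from $Z_i$. Let $\Gamma_{i+1}$ be a segment at that end spanning $\sigma_{i+1}$. All its points are farther than $\sigma_i/8$ from $Z_i$.

If this procedure reaches $\Gamma_{m+1}$, that segment lies in $F$. It has at least $\sigma_{m+1}/(2r_{k+1})=1/\omega$ steps, so the sum of $\rho_k$ is again at least $1$. Thus the weights are admissible. The first bound in \eqref{two} follows from Proposition \ref{metric} (3) and $\omega\le\delta^{1-\epsilon}$.

\emph{Step 3: one block of scales.} Let $\lambda>0$, and let $S$ be the set of $k$-regular points with $\rho_k^*>\lambda$. We claim that
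\begin{equation}\label{block}
N_S(bk+20m,\ bk+b-6)\le2^{C_1m}\delta\lambda^{-2}.
\end{equation}
If $\lambda<\eta$, then \eqref{prof} bounds the left side by $32\delta^{-P}\le32\delta\eta^{-2}$, which is enough.

Let $\lambda\ge\eta$. It suffices to bound the size of a finite $32r_{k+1}$-separated set $S'\subset S$ of diameter at most $\sigma_m$. Each $y\in S'$ is within $\sigma_i/16$ of $Z_i$ for some $i$, so $B(y,7r_{k+1})$ misses $F$. Therefore there are $w\in B(y,7r_{k+1})$, $w'\in B(w,2r_{k+1})$ and a triple $(i,z,z')$ with
\[z,z'\in Z_i\cap B(w,5\sigma_i),\qquad|u_{z,z'}(w)-u_{z,z'}(w')|>\lambda\sigma_i.\]
The points $z,z'$ lie within $7\sigma_i$ of any fixed point of $S'$. By \eqref{net}, at most $m2^{10+2Pm}$ triples occur. The pairs $\{w,w'\}$ belonging to different $y$ are more than $14r_{k+1}$ apart, and $\E(u_{z,z'})\le40\sigma_i$. By Lemma \ref{weak} with $r=2r_{k+1}$, each triple occurs for at most
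\[\frac{4r_{k+1}\cdot40\sigma_i}{(\lambda\sigma_i)^2}\le160\cdot2^{20m}\delta\lambda^{-2}\]
points $y$. This proves \eqref{block}.

\emph{Step 4: $n$ blocks.} We prove the second bound in \eqref{two}. To lighten the notation take $k=0$; other values only shift the indices. Let $y\in Y$, and let $\mathcal R(y)$ be the set of $j\in\{0,\dots,n-1\}$ for which $y$ is $j$-regular. By \eqref{excess}, $a(y;I_{0,n})\le Abn$. Hence $n-\#\mathcal R(y)\le An/P$.

Remove from $[0,bn)$ the intervals $[bj+20m,bj+b-6)$ for $j\in\mathcal R(y)$. At most $n+1$ intervals $J$ remain. Let $J^*$ be $J$ enlarged by $5$ at both ends. The intervals $J^*$ are disjoint, lie in $I_{0,n}$, and have total length at most $Abn/P+50mn$. Using \eqref{excess} again,
\begin{equation}\label{gaps}
\sum_Ja(y;J^*)\le(\kappa+\epsilon/2)bn+50Mmn.
\end{equation}

The \emph{type} of $y$ consists of the set $\mathcal R(y)$, the integers $l_j$ with $2^{-l_j-1}<\rho_j^*(y)\le2^{-l_j}$ for $j\in\mathcal R(y)$, and the integer parts of the numbers $a(y;J^*)$. We have $0\le l_j\le(P+1)b$, and the integer parts sum to at most $Abn$. So the number of types is at most
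\[\bigl((P+1)b+2\bigr)^n\binom{\lfloor Abn\rfloor+n+1}{n+1}\le\bigl((P+1)b+2\bigr)^n\bigl(e(Ab+1)\bigr)^{n+1}\le2^{C_2mn}.\]

Let $Y'$ consist of the points of one type, with regular set $\mathcal R$. Apply \eqref{sub}, using \eqref{block} on the removed intervals, and \eqref{prof} with \eqref{gaps} on the others. This gives
\[\#Y'\le N_{Y'}(0,bn)\le2^{6(n+1)+50Mmn}\,\delta^{-(\kappa+\epsilon/2)n}\prod_{j\in\mathcal R}2^{C_1m}\delta\,4^{l_j+1}.\]
On $Y'$, Proposition \ref{metric} (3) and $\omega^2\le\delta$ give
\[(\pi_n/\pi_0)^2\le\eta^{-2}\delta^{n-\#\mathcal R}\prod_{j\in\mathcal R}4^{-l_j}.\]
Multiplying and summing over types, we obtain
\[\sum_{y\in Y}\bigl(\pi_n(y)/\pi_0(y)\bigr)^2\le\eta^{-2}2^{C_3mn}\delta^{(1-\kappa-\epsilon/2)n}.\]
It remains to fix $m$ so large that also $C_3m\le\epsilon m^2/2$.
\end{proof}

\section{Proof of main results}\label{secpf}

\begin{lem}\label{cover}
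Let $\theta$ be the metric given by Propositions \ref{metric} and \ref{core}. Suppose that $X=\bigcup_{k\ge0}\limsup_{n\to\infty}E_{k,n}$, where the points of $E_{k,n}$ satisfy \eqref{excess}. Suppose also that every $r_{k+n}$-separated subset of $E_{k,n}$ of diameter at most $r_k$ has $\lesssim\delta^{-\alpha n}$ points. Then $\dim_H(X,\theta)\le q$ and $\dim_H(X,R)\le\alpha$.
\end{lem}
\begin{proof}
By separability it is enough to treat $U\cap\limsup_nE_{k,n}$, for fixed $k$ and $\diam U\le r_k$. Let $Y_n$ be a maximal $r_{k+n}$-separated subset of $U\cap E_{k,n}$. The balls $B(y,r_{k+n})$, $y\in Y_n$, cover $U\cap E_{k,n}$. By Proposition \ref{metric} they have $\theta$-diameter $\lesssim\pi_{k+n}(y)$, and $\pi_k$ is bounded on $U$. By Proposition \ref{core}, the $q$-th powers of these diameters sum to $\lesssim\delta^{cn}$. This is summable in $n$, so the upper limit has zero $q$-dimensional Hausdorff measure for $\theta$. The same covers, with $\#Y_n\lesssim\delta^{-\alpha n}$, give the bound for $R$.
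\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We begin with (2). Let $\lds<d<2$ and $\tau'>\tau$, and put $\alpha'=d/(2-d)$. Choose $\epsilon\in(0,1)$ such that, for every $x$ and all sufficiently small $t$ (depending on $x$),
\begin{equation}\label{dens}
\int_t^1\one\{\gamma_x(s)\le\epsilon\}\frac{ds}s\le\tau'\log(1/t).
\end{equation}
Take $\alpha>\alpha'$, $\kappa>\tau'(1+\alpha')$ and $q>\Psi(\alpha,\kappa)$. Apply Proposition \ref{core} to the profile \eqref{heatprof} with $M=1/\epsilon$. Let $E_{k,n}$ be the set of $y$ satisfying \eqref{excess} and $a(y;I_{k,n})\le\alpha bn$. The counting hypothesis of Lemma \ref{cover} holds by \eqref{prof}. We check the covering hypothesis.

Fix $x$, write $t_l=G_x^{-1}(2^{-l})$, and choose $k\ge0$ with $t_{bk-5}\le1$. For $l\ge bk-5$ we have $a_l(x)=\log_2(t_l/t_{l+1})-1$ and $\int_{t_{l+1}}^{t_l}\gamma_x\,ds/s=\log2$. The part of $[t_{l+1},t_l]$ where $\gamma_x>\epsilon$ thus has $ds/s$-measure at most $M\log2$, and so
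\begin{equation}\label{al}
(a_l(x)-M)^+\le\frac1{\log2}\int_{t_{l+1}}^{t_l}\one\{\gamma_x(s)\le\epsilon\}\frac{ds}s.
\end{equation}
Since $\lds<d$, there are arbitrarily small $t$ with $G_x(t)\le t^{1-d/2}=t^{1/(1+\alpha')}$. For such $t$, let $n$ be the largest integer with $2^{-5}r_{k+n}\ge t^{1/(1+\alpha')}$. Then $t_{b(k+n)+5}\ge t$ and $\log_2(1/t)=(1+\alpha')bn+O(1)$. By telescoping, and by \eqref{dens} and \eqref{al},
\[a(x;I_{k,n})\le\alpha'bn+O(1),\qquad\sum_{l\in I_{k,n}}(a_l(x)-M)^+\le\tau'(1+\alpha')bn+O(1).\]
Hence $x\in E_{k,n}$ for infinitely many $n$.

Lemma \ref{cover} gives $\dim_H(X,R)\le\alpha$ and $\cd(X,R)\le q$. Letting the parameters decrease to their limits, we get
\begin{equation}\label{haus}
\dim_H(X,R)\le\frac{\lds}{2-\lds},
\end{equation}
and, when $\lds\ge1$,
\[\cd(X,R)\le\Psi\Bigl(\frac{\lds}{2-\lds},\frac{2\tau}{2-\lds}\Bigr).\]
The latter bound gives the first two cases of $\Phi$, and \eqref{haus} gives the third. If $\lds<1$, then $\dim_H(X,R)<1$. By Kovalev's theorem \cite{Kov}, a metric space of Hausdorff dimension less than $1$ has conformal dimension $0$. Finally, if $\tau=0$, then \eqref{dens} holds with $\tau'=1/2$ for some $\epsilon>0$. Integrating $\gamma_x$ gives $G_x(t)\le G_x(1)t^{\epsilon/2}$ for small $t$, so $\lds\le2-\epsilon$. As $\Phi(d,0)=d$, this completes (2).

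For (1), the second inequality follows from \eqref{haus} if $\lds<2$, and is trivial if $\lds=2$. Let $\alpha>\dim_H(X,R)$ and $q>2\alpha/(1+\alpha)$. Apply Proposition \ref{core} to a constant profile $a_l\equiv M$ with $\kappa=0$, so that \eqref{excess} always holds. There are balls $B(x_i,s_i)$ with $\sum_is_i^\alpha\le1$ that cover every point infinitely often. For every $k$, let $E_{k,n}$ be empty if $k>0$, and let $E_{0,n}$ be the union of the balls with $r_{n+1}<2s_i\le r_n$. There are $\lesssim\delta^{-\alpha n}$ such balls, and each contains at most one point of an $r_n$-separated set. Lemma \ref{cover} gives $\cd(X,R)\le q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{vd}, only the first inequality remains. Let $\alpha>\dim_A(X,R)$ and $q>2\alpha/(1+\alpha)$. Construct $\theta$ from a constant profile with $\kappa=0$, as above. Let $Y$ be a finite set with $\#Y\ge2$ which, for $\theta$, is $s$-separated and has diameter $D$. Choose $k$ with $r_{k+1}<\diam Y\le r_k$. By Proposition \ref{metric}, $\pi_k\lesssim D$ on $Y$.

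For $n\ge1$ let $Y_n$ consist of the $y\in Y$ with $r_{k+n}<R(y,Y\setminus\{y\})\le r_{k+n-1}$. These sets partition $Y$. Each $Y_n$ is $r_{k+n}$-separated, so $\#Y_n\lesssim\delta^{-\alpha n}$. Also $\pi_{k+n}\gtrsim s$ on $Y_n$. Proposition \ref{core} gives
\[\#Y\,(s/D)^q\lesssim\sum_{n\ge1}\delta^{cn}<\infty.\]
Thus $\dim_A(X,\theta)\le q$.
\end{proof}

\section{Examples with $\cd(X,R)=\Phi(d_s,\tau)$}\label{seccex}

In this section we prove Theorem \ref{cex}. Given $d$ and $\tau_0$, put
\[\alpha=\frac d{2-d},\qquad\kappa=\frac{2\tau_0}{2-d},\qquad\alpha_0=\alpha-\kappa\ge1.\]
Let $\beta=\alpha_0$ if $\kappa\le1$, and $\beta=1$ otherwise. Then
\begin{equation}\label{param}
d=\frac{2\alpha}{1+\alpha},\qquad\tau_0=\frac\kappa{1+\alpha},\qquad\Phi(d,\tau_0)=\frac{2(\beta+\kappa)}{\beta+1}.
\end{equation}
Our space will look $\alpha_0$-dimensional at most scales. The remaining dimension $\kappa$ comes from short ranges of scales in which it branches like a binary tree. We first choose the building block.

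\begin{lem}\label{base}
There is a local resistance form on a compact connected space $L$ of diameter $1$, with a probability measure $\nu$ and a random continuum $\Gamma\subset L$, such that for $x\in L$ and $0<r\le1$:
\begin{enumerate}
\item $\nu(B(x,r))\asymp r^{\alpha_0}$;
\item $\diam\Gamma\gtrsim1$ and $\mathbb P(\Gamma\cap B(x,r)\ne\emptyset)\lesssim r^{(\beta-1)/2}$;
\item $\Gamma$ lies in a fixed set $L'$ that can be covered by $\lesssim r^{-\beta}$ balls of radius $r$.
\end{enumerate}
If $\beta=1$, then $L$ is a real tree.
\end{lem}
\begin{proof}
The diameter can be normalized at the end. Suppose that $\beta=1$. Choose bounded integers $k_j\ge2$ with $k_1\cdots k_j\asymp2^{\alpha_0j}$. Start from a unit edge. At step $j$, replace each edge by a star of $k_j$ edges of half its length, two of which are its halves. The completion $L$ is a compact real tree with bounded degrees. Its length metric is the resistance metric of a local resistance form \cite{Kig95}. Giving equal mass to the subtrees that grow from the edges of step $j$, for every $j$, yields (1). Take $\Gamma=L'$ to be the initial edge.

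Suppose that $\beta=\alpha_0>1$, and put $Q=2\alpha_0/(1+\alpha_0)\in(1,2)$. Laakso \cite{Laa} constructed a compact geodesic space $(L,\varrho)$ that is a quotient of the product of $[0,1]$ and a Cantor set. The image $\nu$ of the product measure is Ahlfors $Q$-regular and supports a weak $(1,1)$-Poincar\'e inequality, and the segments $[0,1]\times\{c\}$ become unit speed geodesics. Cheeger's theorem \cite{Che} provides a strongly local Dirichlet form comparable to the upper gradient $2$-energy. As $Q<2$, Morrey's inequality \cite[Theorem 5.1]{HK} gives $|u(x)-u(y)|^2\lesssim\varrho(x,y)^{2-Q}\E(u)$. The function $(1-\varrho(x,\cdot)/\varrho(x,y))^+$ shows that this is sharp. So the form is a resistance form with $R\asymp\varrho^{2-Q}$, and (1) holds because $Q/(2-Q)=\alpha_0$.

Let $L'=L$, and let $\Gamma$ be the segment over a random point of the Cantor set. If $\Gamma$ meets a $\varrho$-ball of radius $s\le1$, it has length at least $s$ in the doubled ball. By Fubini's theorem this event has probability $\lesssim s^{Q-1}$. Since $(Q-1)/(2-Q)=(\beta-1)/2$, we get (2). Part (3) follows from (1).
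\end{proof}

We now construct $X$. Put
\[h_n=\lceil\kappa n+\sqrt n\,\rceil,\qquad\ell_0=1,\qquad\ell_n=2^{-n-n_0}\ell_{n-1},\qquad e_n=h_{n+1}\ell_{n+1},\]
where $n_0$ is so large that $e_n\le10^{-4}\ell_n$ for all $n\ge0$. Fix two \emph{poles} $o,o'\in L$ at distance $1$. A \emph{cell of level $n$} is a copy of $L$ with its metric multiplied by $\ell_n$ and its form divided by $\ell_n$. A \emph{bush of level $n$} consists of $2^{h_n}-1$ such cells, indexed by the binary words of length less than $h_n$. The pole $o'$ of cell $w$ is identified with the poles $o$ of cells $w0$ and $w1$, when these exist. The \emph{root} is the pole $o$ of the empty word.

Let $X_0=L$. Given $X_{n-1}$, call its poles and all earlier attachment points \emph{marked}. Inductively, they are at least $\ell_{n-1}$ apart. In each cell $S$ of $X_{n-1}$, extend the marked points to a maximal $\ell_n$-separated set, and let $Z_n(S)$ be the set of added points. Form $X_n$ by attaching a bush of level $n$, by its root, at every point of every $Z_n(S)$. Distances add across the gluing points.

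The balls $B(z,4\ell_n)$, $z\in Z_n(S)$, cover $S$. Indeed, by connectedness each marked point of $S$ is at distance exactly $2\ell_n$ from some point of $S$, hence within $3\ell_n$ of $Z_n(S)$. The marked points of $X_n$ are at least $\ell_n$ apart, and each lies in at most three cells. Consequently,
\begin{equation}\label{three}
\text{a ball of radius $\ell_n/3$ in $X_n$ meets at most three cells, and these intersect.}
\end{equation}

Let $(X,R)$ be the completion of $\bigcup_nX_n$. Collapsing the later bushes defines a $1$-Lipschitz retraction $\pr_n:X\to X_n$, which moves points by at most $\sum_{j\ge n}e_j\le2e_n$. So $X$ is compact and connected, and it is a real tree if $L$ is. Put $\E(u)=\sum_S\E_S(u|_S)$, summed over all cells, and let $\F$ consist of the continuous functions for which the sum is finite. The Cauchy--Schwarz inequality along the cells between two points, and continuity, give $|u(x)-u(y)|^2\le R(x,y)\E(u)$. For $x,y\in X_n$, the series law gives equality for a nonconstant function of the form $u\circ\pr_n$. Completeness, the truncation property and locality pass from the cells to the sum. Hence $(\E,\F)$ is a local resistance form, and by density its resistance metric is $R$.

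To define the measure, let $\mu_0=\nu$. Partition each cell $S$ of $X_{n-1}$ into Borel sets $S_z$, $z\in Z_n(S)$, with $S\cap B(z,\ell_n/2)\subset S_z\subset B(z,4\ell_n)$. Let $\mu_n=2^{-h_n}\mu_{n-1}$ on $X_{n-1}$. On each cell of the bush at $z$, let $\mu_n$ be $2^{-h_n}\mu_{n-1}(S_z)$ times the copy of $\nu$. This preserves the total mass and moves mass by at most $5e_{n-1}$. Thus $\mu_n$ converges weakly to a probability measure $\mu$, which can be coupled with $\mu_n$ at distance at most $10e_n$.

\begin{lem}\label{exspec}
The measure $\mu$ has full support, $d_s$ exists and equals $d$, and $\tau=\tau_0$.
\end{lem}
\begin{proof}
On a cell $S$ of level $j\le n$, write $\mu_n=w_n(S)\ell_j^{\alpha_0}\nu$. If $S'$ belongs to a bush of level $n$ attached to $S$, then $w_n(S')\asymp2^{-h_n}w_{n-1}(S)=w_n(S)$. Later steps do not change ratios of these densities. So intersecting cells have uniformly comparable densities, and
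\[\log_2w_n(S)=-\sum_{j\le n}h_j+O(n)=-\frac{\kappa n^2}2+o(n^2),\qquad\log_2\ell_n=-\frac{n^2}2+O(n).\]
Fix $x\in X$. Put $x'=\pr_nx$, and let $w=w_n(S)$ for a cell $S$ of $X_n$ containing $x'$. The number $V(x,r)$ lies between the two values $\mu_n(B(x',r\pm12e_n))$. By \eqref{three},
\[V(x,r)\asymp wr^{\alpha_0}\qquad(30e_n\le r\le\ell_n/10).\]
In particular, $\mu$ has full support.

Let $30e_n\le r\le\ell_n/70$. If no marked point of $X_n$ is within $2r$ of $x'$, apply Lemma \ref{cut} in $S$ to $B(x',r)$. If $z$ is such a point, apply it to $B(z,2r)$ in each cell containing $z$. Extend by zero to $X_n$ and compose with $\pr_n$. The resulting function takes values in $[0,1]$, equals $1$ at $x$, vanishes outside $B(x,7r)$, and has energy $\lesssim1/r$. Together with Lemma \ref{green} (1), this gives
\begin{equation}\label{exG}
G_x(wr^{1+\alpha_0})\asymp r\qquad(30e_n\le r\le\ell_n/70),
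\end{equation}
uniformly in $x$ and $n$.

Let $T_n$ be the interval of times occurring in \eqref{exG}, and measure sets of times by their length in the variable $\log_2t$. Then $T_n$ has length $(1+\alpha_0)n+O(\log n)$. On $T_n$,
\[\log_2(1/t)=(1+\alpha)n^2/2+o(n^2),\qquad\log_2(1/G_x(t))=n^2/2+o(n^2).\]
The value of $G_x$ is comparable to $h_{n+1}\ell_{n+1}$ at the lower end of $T_n$, and to $\ell_{n+1}$ at the upper end of $T_{n+1}$. Since $h_n\to\infty$, the intervals are eventually disjoint. Moreover $\int\gamma_x\,dt/t=O(\log n)$ over the gap between $T_{n+1}$ and $T_n$. So $\gamma_x\le\epsilon$ on that gap, except on a set of length $O(\epsilon^{-1}\log n)$.

By \eqref{exG} and Lemma \ref{green} (2), there is $\Lambda$, independent of $x$ and $n$, such that $\gamma_x(t)\ge1/\Lambda$ whenever $t,\Lambda t\in T_n$. Hence for $\epsilon<1/\Lambda$ the set $\{\gamma_x\le\epsilon\}$ has logarithmic density $1-(1+\alpha_0)/(1+\alpha)=\tau_0$. At the same times $t$,
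\[p(t,x,x)\asymp G_x(t)/t=t^{-\alpha/(1+\alpha)+o(1)}.\]
Every $T_n$ with $n$ large contains such a time, and the logarithms of consecutive ones have ratio tending to $1$. Monotonicity of $p(\cdot,x,x)$ now gives $d_s=2\alpha/(1+\alpha)=d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cex}]
By Lemma \ref{exspec}, Theorem \ref{main} and \eqref{param}, it remains to prove that $\dim_H(X,\theta)\ge2(\beta+\kappa)/(\beta+1)$ for every $\theta\qs R$. Connectedness gives $\dim_H(X,\theta)\ge1$. So it suffices to prove $\dim_H(X,\theta)\ge q$ for $1<q<2(\beta+\kappa)/(\beta+1)$.

Write $|U|$ for the $\theta$-diameter of $U$. Quasisymmetric maps of connected spaces have power distortion \cite[Proposition 10.8 and Theorem 11.3]{Hei}. That is, for some $K\ge1$ and all $U\subset U'\subset X$ with $\diam U>0$,
\begin{equation}\label{power}
\Bigl(\frac{\diam U}{\diam U'}\Bigr)^K\lesssim\frac{|U|}{|U'|}\lesssim\Bigl(\frac{\diam U}{\diam U'}\Bigr)^{1/K}.
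\end{equation}

Let $S$ be a cell of level $n-1$, with its copies of $\Gamma$ and $L'$. Its \emph{children} are the cells of the bushes of level $n$ attached to $S$. Put $B_z=S\cap B(z,4\ell_n)$ for $z\in Z_n(S)$. These finitely many closed sets cover the connected set $\Gamma$, so
\[|S|\lesssim|\Gamma|\le\sum_{z:\,B_z\cap\Gamma\ne\emptyset}|B_z|.\]
By Lemma \ref{base}, each $B_z$ meets $\Gamma$ with probability $\lesssim2^{-n(\beta-1)/2}$, and only $\lesssim2^{n\beta}$ of them meet $L'$. Taking expectations and applying H\"older's inequality gives
\[\sum_z|B_z|^q\gtrsim2^{n(\beta-q(\beta+1)/2)}|S|^q.\]
By \eqref{power}, each of the $2^{h_n}-1$ children $S'$ in the bush at $z$ has $|S'|\gtrsim h_n^{-K}|B_z|$. Since $\kappa+\beta-q(\beta+1)/2>0$, there is $n_1$ such that
\[\sum_{S'\text{ child of }S}|S'|^q\ge|S|^q\qquad\text{for every cell $S$ of level at least }n_1.\]

Fix a cell $S_{n_1}$ of level $n_1$. Given $S_n$, choose a child $S_{n+1}$ at random, with probability proportional to $|S_{n+1}|^q$. Then $\mathbb P(S_n=S)\lesssim|S|^q$. The cells $S_n$ converge to a random point $\xi$ with $\pr_n\xi\in S_n$ for all $n\ge n_1$.

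Let $U$ be a closed set with $\ell_{n+1}/3<\diam U\le\ell_n/3$, where $n\ge n_1$. By \eqref{three}, $\pr_nU$ meets at most three cells $S$ of level $n$. For each of them $\diam(S\cup U)\le2\ell_n$, so \eqref{power} gives $|S|\lesssim2^{Kn}|U|$. It also gives $|U|\lesssim\ell_n^{1/K}\le2^{-n^2/(2K)}$. Hence, for every $q'<q$,
\[\mathbb P(\xi\in U)\lesssim2^{Kqn}|U|^q\lesssim|U|^{q'}.\]
The mass distribution principle yields $\dim_H(X,\theta)\ge q$. Finally, $\tau_0=d-1$ means that $\alpha_0=\beta=1$, and then $X$ is a real tree.
\end{proof}

\end{document}
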